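\documentclass[a4paper,12pt,oneside,reqno]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks[4]

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\cc}{\mathsf{c}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Validity and failure of the infinite mass limit]{MIT bag model on sets of finite perimeter: validity and failure of the infinite mass limit}
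\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider Dirac operators in $\RR^n$ with a large mass outside an arbitrary set $\Omega$ of finite perimeter. We prove that they converge in the strong resolvent sense to the MIT bag operator in $\Omega$ if and only if this operator is symmetric, and that it is then self-adjoint. Symmetry and norm-resolvent convergence are established for compact boundaries whose area in balls of radius $r$ is $O(r^{n-1})$, provided that the complement has uniformly positive density or the boundary lies in a uniformly rectifiable set. For $n\ge3$ the area bound is optimal: it cannot be relaxed by any factor tending to infinity as $r\to0$. For $n\ge4$ we show that the infinite mass limit need not exist at all. There is a bounded Reifenberg flat domain, with a boundary of finite area that is smooth outside a closed null set, for which the resolvents do not converge even weakly.
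\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Fix $n\ge2$ and Hermitian $N\times N$ matrices $\alpha_1,\dots,\alpha_n,\beta$ which anticommute with each other and square to the identity. The Dirac expression with mass $m\in\RR$ is
\[
D_m=-\rmi\,\alpha\cdot\nabla+m\beta .
\]
There are two standard ways of confining it to a region $\Omega\subset\RR^n$. The first one, introduced as a model of quarks in a hadron \cite{chod}, is to impose the \emph{MIT bag boundary condition}
\begin{equation}\label{mit}
f=\cB f\ \text{ on }\partial\Omega,\qquad \cB:=-\rmi\beta(\alpha\cdot\nu),
\end{equation}
where $\nu$ is the outer unit normal. This gives an operator $A^\Omega_m$ in $L^2(\Omega,\CC^N)$. The second one is to put a large mass $M$ on $\Omega^\cc:=\RR^n\setminus\Omega$, which gives the self-adjoint operator
\[
A^\Omega_{m,M}:=D_0+(m\one_\Omega+M\one_{\Omega^\cc})\beta,\qquad \dom A^\Omega_{m,M}=H^1(\RR^n,\CC^N).
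\]
Since the work of Berry and Mondragon \cite{BM} the two models are expected to agree in the \emph{infinite mass limit}:
\begin{equation}\label{conv}
(A^\Omega_{m,M}-z)^{-1}\xrightarrow{M\to+\infty}(A^\Omega_m-z)^{-1}\oplus0,\qquad z\in\CC\setminus\RR.
\end{equation}

For smooth boundaries this is well understood. Convergence of the eigenvalues was proved in \cite{SV} for $n=2$, in \cite{ALMR} for $n=3$ and in \cite{MOP} for all $n$. Norm convergence in \eqref{conv} was obtained in \cite{BCLS,BBZ}, and \cite{dum} gives an expansion of the resolvent.

Much less is available for rough boundaries. Self-adjointness in dimensions two and three was treated in \cite{BHSS} for Lipschitz domains, and the related $\delta$-shell operators were studied in \cite{ben} on uniformly rectifiable domains in $\RR^3$. Convex domains were considered in \cite{pank}. Our starting point is the paper of Benhellal, K\"orner, Machado and Pankrashkin \cite{BKMP}. They proved that $A^\Omega_m$ is self-adjoint for every compact Lipschitz boundary. They also obtained \eqref{conv} in norm under an additional hypothesis on the Robin Laplacian in the exterior. This hypothesis holds for locally convexifiable domains, but it can fail already for non-convex polygons. Thus it was not clear whether \eqref{conv} requires more than self-adjointness, how rough $\Omega$ may be, and whether the limit can fail to exist. We address these three questions for sets of finite perimeter, the natural class in which the normal in \eqref{mit} exists almost everywhere.

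In Section~\ref{sec2} we define $A^\Omega_m$ for such sets, in a way that agrees with \cite{BKMP} in the Lipschitz case. In Section~\ref{sec3} we show, with no further assumption on $\Omega$, that all weak limit points of the resolvents produce solutions satisfying \eqref{mit}. As a result (Theorem~\ref{thm-equiv}),
\[
A^\Omega_m\text{ is symmetric}\iff A^\Omega_m\text{ is self-adjoint}\iff\eqref{conv}\text{ holds strongly}.
\]
The proof treats the mass as an absorbing potential for the skew-adjoint operator $\beta D_0$. The resulting energy identity is familiar from the penalization of symmetric systems \cite{BR}, see also \cite[Lem.~2.2]{dum}. We combine it with a boundary layer profile which requires no boundary charts and is analyzed by the method of Modica and Mortola \cite{MM}.

Section~\ref{sec4} gives a geometric criterion. Suppose that the surface measure $\sigma$ has compact support and satisfies
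\begin{equation}\label{growth}
\sigma\big(B(x,r)\big)\le Cr^{n-1}\quad\text{for all }x\in\RR^n,\ r>0.
\end{equation}
If $\Omega^\cc$ has uniformly positive density at the boundary, or if $\sigma$ is carried by a uniformly rectifiable set, then $A^\Omega_m$ is self-adjoint and \eqref{conv} holds in norm (Theorem~\ref{thm-norm}). This covers chord-arc domains and all finite unions, intersections and differences of bounded Lipschitz domains, whatever cusps they form. In particular, the Robin hypothesis is not needed for convergence. We do not obtain a rate.

In Section~\ref{sec5} we prove that \eqref{growth} is the exact threshold for $n\ge3$, and that beyond it the infinite mass limit may not exist (Theorem~\ref{thm-fail}). Let $\omega:(0,1]\to[1,\infty)$ be any function with $\omega(r)\to\infty$ as $r\to0$. We construct a bounded domain, Reifenberg flat with an arbitrarily small constant, whose boundary is smooth outside a closed set of zero area and satisfies
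\begin{equation}\label{gauge}
\cH^{n-1}\big(\partial\Omega\cap B(x,r)\big)\le C\omega(r)\,r^{n-1},\qquad x\in\partial\Omega,\ 0<r\le1,
\end{equation}
but for which $A^\Omega_m$ is not symmetric. If $n\ge4$, then in addition \emph{the left-hand side of \eqref{conv} has no strong limit}, for any $m$ and $z$. Hence no other definition of the MIT bag operator can restore \eqref{conv}. We know of no earlier example of this kind.

The construction follows the scheme of Wolff's snowflakes for harmonic gradients \cite{wolff}, and the use of a cubic term in Lemma~\ref{lem-cell} goes back to his work. The idea of stopping a snowflake so as to keep its area finite was used for harmonic measure by Azzam, Mourgoglou and Tolsa \cite{AMT}. What destroys the convergence here is an additional quartic term, which changes sign under reflections and requires three tangential variables. Section~\ref{sec6} contains an extension to generalized MIT bag conditions and concluding remarks.

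Throughout, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ refer to $L^2(\RR^n,\CC^N)$ unless indicated otherwise, and we omit $\CC^N$ from the notation. Functions on $\Omega$ are extended by zero. We write $|E|$ for the Lebesgue measure, $\cH^k$ for the Hausdorff measure, and $\mathrm{d}S$ for the area element of a smooth hypersurface. The value of $C$ may change from line to line.

\section{MIT bag operator on sets of finite perimeter}\label{sec2}

It is convenient to multiply the Dirac equation by $\beta$. Put
\[
\tau_j:=-\rmi\beta\alpha_j,\qquad L:=\tau\cdot\nabla=\beta D_0 .
\]
The matrices $\tau_1,\dots,\tau_n,\beta$ are again Hermitian, anticommute and square to the identity. We have $\cB=\tau\cdot\nu$, $L^2=\Delta$, and
\begin{equation}\label{skew}
\Re\langle Lf,f\rangle=0,\qquad \|Lf\|=\|\nabla f\|\qquad\text{for }f\in H^1(\RR^n).
\end{equation}

Let $\Omega\subset\RR^n$ be a measurable set of finite perimeter. We use De Giorgi's structure theorem, see \cite[Ch.~15]{maggi}. It states that $\nabla\one_\Omega=-\nu\sigma$, where $|\nu|=1$ and the finite measure $\sigma$ is the restriction of $\cH^{n-1}$ to the reduced boundary $\partial^*\Omega$. For $x\in\partial^*\Omega$ and $r\to0$, the sets $(\Omega-x)/r$ converge in $L^1_{\mathrm{loc}}$ to the half-space $\{y:y\cdot\nu(x)<0\}$, and the measures $r^{1-n}\sigma(x+r\,\cdot)$ converge weakly to the area measure on its boundary.

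\begin{definition}
Let $\cD(\Omega)$ be the space of all $f\in L^2(\Omega)$ such that
\[
Lf=g-(\cB\psi)\,\sigma\quad\text{in the sense of distributions on }\RR^n
\]
for some $g\in L^2(\Omega)$ and $\psi\in L^2(\sigma)$. These are unique because $\sigma$ is singular, and we write $L_\Omega f:=g$ and $\gamma f:=\psi$. The \emph{MIT bag operator} is
\[
A^\Omega_mf:=\beta(L_\Omega+m)f,\qquad \dom A^\Omega_m:=\{f\in\cD(\Omega):\ \gamma f=\cB\gamma f\}.
\]
\end{definition}

In other words, the trace is defined through the Gauss--Green formula. For $\varphi\in C_c^\infty(\RR^n)$ the function $\one_\Omega\varphi$ belongs to $\cD(\Omega)$ and has trace $\varphi$.

\begin{remark}
For a domain with compact Lipschitz boundary,
\[
\cD(\Omega)=\{f\in H^{1/2}(\Omega):\ D_0f\in L^2(\Omega)\},
\]
and $\gamma$ is the usual trace. Indeed, the inclusion $\supset$ is the integration by parts formula of \cite[Sec.~3]{BKMP}. Conversely, each $f\in\cD(\Omega)$ is the sum of an $H^1$ function and a layer potential with density in $L^2(\sigma)$, and the mapping properties recalled in the same section apply. So $A^\Omega_m$ is then the operator studied in \cite{BKMP}.
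\end{remark}

\section{Infinite mass limit and resolvent convergence}\label{sec3}

In this section $\Omega$ is any set of finite perimeter $P:=\sigma(\RR^n)$. Let $M\ge1$ and
\[
V:=M\one_{\Omega^\cc},\qquad R_M(z):=(A^\Omega_{m,M}-z)^{-1}.
\]
Near a flat boundary the solutions have the profile $\exp(-M\operatorname{dist}(\cdot,\Omega))$. The first lemma provides a substitute for this function.

\begin{lemma}\label{lem-cut}
There are Lipschitz functions $\chi_M:\RR^n\to[0,1]$ and sets $E_M\supset\Omega^\cc$ with the following properties as $M\to+\infty$.
\begin{itemize}
\item[(a)] One has $\chi_M-\one_\Omega\to0$ in $L^1$. Almost everywhere outside $E_M$ one has $\chi_M=1$ and $\nabla\chi_M=0$. For $f\in H^1(\RR^n)$,
\[
\int_{E_M}|f|^2\dd x\le C\int_{\Omega^\cc}|f|^2\dd x+CM^{-2}\|\nabla f\|^2 .
\]
\item[(b)] There are probability measures $\pi_M$ converging weakly to $\delta_0$ such that
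\[
\mu_M:=\big(M^{-1}|\nabla\chi_M|^2+V\chi_M^2\big)\dd x\le C\,\pi_M*\sigma .
\]
\item[(c)] For every $X\in C_c^\infty(\RR^n,\RR^n)$ with $|X|\le1$,
\[
\limsup_{M\to+\infty}\frac1M\int|\nabla\chi_M+V\chi_MX|^2\dd x\le2\int(1-X\cdot\nu)\dd\sigma .
\]
\end{itemize}
\end{lemma}

\begin{proof}
Let $k_M(y)=M^nk(My)$ be the convolution kernel of $M^2(M^2-\Delta)^{-1}$. The function $k$ is a radial probability density with finite moments and $\nabla k\in L^1$, and its one-dimensional marginals are $\frac12e^{-|s|}$. Put
\[
a:=k_M*\one_\Omega,\qquad\chi_M:=\min\{1,2a\},\qquad E_M:=\Omega^\cc\cup\{a<\tfrac12\}.
\]
Then $|\nabla a|\le CM$ and $|\nabla a|\le k_M*\sigma$. For bounded continuous $\varphi\ge0$ and $y\in\RR^n$, integration along segments gives
\begin{equation}\label{shift}
\int\varphi(x)\,|\one_\Omega(x-y)-\one_\Omega(x)|\dd x\le\int_0^1\!\!\int\varphi(x+sy)\,|y\cdot\nu(x)|\dd\sigma(x)\dd s .
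\end{equation}
Hence $M|a-\one_\Omega|\dd x\le\pi'_M*\sigma$, where $\pi_M'$ is the image of the finite measure $|y|k(y)\dd y\dd s$ under $(y,s)\mapsto sy/M$. The density of $\mu_M$ is at most $C|\nabla a|+2M|a-\one_\Omega|$, which proves (b). We also obtain $\|\chi_M-\one_\Omega\|_{L^1}\le2\|a-\one_\Omega\|_{L^1}\le C/M$. The inequality in (a) follows from
\[
\int(1-a)|f|^2\dd x=\int k_M(y)\int_{\Omega^\cc}|f(x+y)|^2\dd x\dd y\le2\int_{\Omega^\cc}|f|^2\dd x+\frac{C}{M^2}\|\nabla f\|^2 .
\]

We turn to (c). Multiply the equation $\Delta a=M^2(a-\one_\Omega)$ by $a$ and integrate, which is allowed since $a$ is bounded and $\nabla a$, $a-\one_\Omega$ are integrable. Together with \eqref{shift} and $\int k(y)|y\cdot\nu|\dd y=1$ this gives
\begin{equation}\label{energy}
\begin{aligned}
I_M&:=\int\Big(\frac{|\nabla a|^2}M+M(a-\one_\Omega)^2\Big)\dd x=M\int_\Omega(1-a)\dd x\\
&\phantom{:}=\frac M2\iint k_M(y)\,|\one_\Omega(x-y)-\one_\Omega(x)|\dd x\dd y\le\frac P2 .
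\end{aligned}
\end{equation}
Let $W(s):=\min\{s,1-s\}$ and $\Phi(s):=2\int_0^sW$, so that $\Phi(a)\to\frac12\one_\Omega$ in $L^1_{\mathrm{loc}}$. Let $F_M$ be the symmetric difference of $\Omega^\cc$ and $\{a<\frac12\}$. Then
\[
(a-\one_\Omega)^2=W(a)^2+|2a-1|\one_{F_M},
\]
and therefore
\begin{equation}\label{mm}
\frac1M\int\big(|\nabla a|-MW(a)\big)^2\dd x+M\int_{F_M}|2a-1|\dd x=I_M-\int|\nabla\Phi(a)|\dd x .
\end{equation}
By \eqref{energy} and the lower semicontinuity of the total variation, both terms on the left tend to zero.

We claim that $M|F_M|\to0$. Fix $b\in(0,\frac14)$ and put $Q:=\{|a-\frac12|<b\}$. Define $\Phi_b$ in the same way as $\Phi$, with $W$ replaced by zero on $(\frac12-b,\frac12+b)$. Using lower semicontinuity once more,
\begin{align*}
2\int_QW(a)|\nabla a|\dd x&=\int|\nabla\Phi(a)|\dd x-\int|\nabla\Phi_b(a)|\dd x\\
&\le\big(\tfrac12-\Phi_b(1)\big)P+o(1)\le2bP+o(1).
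\end{align*}
On $Q$ we have $W(a)\ge\frac14$. So \eqref{energy} and the first term of \eqref{mm} give
\[
\frac{M|Q|}{16}\le M\int_QW(a)^2\dd x\le\int_QW(a)|\nabla a|\dd x+o(1)\le bP+o(1).
\]
The second term of \eqref{mm} gives $M|F_M\setminus Q|\to0$. As $b$ is arbitrary, the claim follows.

On $F_M$ the field $\nabla\chi_M+V\chi_MX$ is bounded by $CM$, so this set does not contribute to the limit in (c). At almost every other point the field equals either $0$ or $2(\nabla a+MW(a)X)$. Finally,
\begin{align*}
\frac1M\int|\nabla a+MW(a)X|^2\dd x&\le I_M+\int\nabla\Phi(a)\cdot X\dd x\\
&\le\frac P2-\frac12\int X\cdot\nu\dd\sigma+o(1).\qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem-limit}
Let $m\in\RR$ and $z\in\CC\setminus\RR$. Suppose that along a sequence $M\to+\infty$ one has $g_M\rightharpoonup g$ and $f_M:=R_M(z)g_M\rightharpoonup f$ weakly in $L^2(\RR^n)$. Then $f\in\dom A^\Omega_m$ and $(A^\Omega_m-z)f=\one_\Omega g$.
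\end{lemma}

\begin{proof}
We may assume $\|g_M\|\le1$. Then $\|f_M\|\le|\Im z|^{-1}$, and
\[
(L+V)f_M=q_M:=\beta(g_M+zf_M)-m\one_\Omega f_M,\qquad\|q_M\|\le C .
\]
By \eqref{skew} we have $\int V|f_M|^2\dd x=\Re\langle q_M,f_M\rangle\le C$, and then $\|\nabla f_M\|=\|q_M-Vf_M\|\le C\sqrt M$. Lemma~\ref{lem-cut}(a) yields
\begin{equation}\label{layer}
M\int_{E_M}|f_M|^2\dd x\le C .
\end{equation}
In particular, $f=0$ on $\Omega^\cc$ and $\chi_Mf_M\rightharpoonup f$. Next,
\begin{equation}\label{cuteq}
L(\chi_Mf_M)=\chi_Mq_M-h_M,\qquad h_M:=(V\chi_M-\tau\cdot\nabla\chi_M)f_M .
\end{equation}
The function $h_M$ vanishes outside $E_M$. By \eqref{layer} and the Cauchy--Schwarz inequality,
\begin{equation}\label{hbound}
|\langle h_M,\varphi\rangle|\le C\|\varphi\|_{L^2(\mu_M)}\le C\|\varphi\|_{L^2(\pi_M*\sigma)},\qquad\varphi\in C_c^\infty(\RR^n).
\end{equation}
The other two terms in \eqref{cuteq} converge as distributions, hence so does $h_M$. By \eqref{hbound} its limit is $h\sigma$ for some $h\in L^2(\sigma)$. Thus $f\in\cD(\Omega)$, with
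\[
L_\Omega f=\beta(\one_\Omega g+zf)-mf,\qquad\cB\gamma f=h .
\]

It remains to prove $\cB h=h$. Take $X$ as in Lemma~\ref{lem-cut}(c) and put $Y_M:=\nabla\chi_M+V\chi_MX$. Then $h_M=V\chi_M(1+\tau\cdot X)f_M-(\tau\cdot Y_M)f_M$, so that
\[
(1-\tau\cdot X)h_M=V\chi_M(1-|X|^2)f_M-(1-\tau\cdot X)(\tau\cdot Y_M)f_M .
\]
We estimate the $L^1$ norm of the right-hand side by \eqref{layer} and Lemma~\ref{lem-cut}(b,c), and pass to the limit:
\[
\int|(1-\tau\cdot X)h|\dd\sigma\le C\big\|1-|X|^2\big\|_{L^2(\sigma)}+C\Big(\int(1-X\cdot\nu)\dd\sigma\Big)^{1/2}.
\]
The constant does not depend on $X$. Letting $X\to\nu$ in $L^2(\sigma)$ gives $(1-\cB)h=0$.
\end{proof}

\begin{theorem}\label{thm-equiv}
Let $\Omega\subset\RR^n$ be a set of finite perimeter, $m\in\RR$ and $z\in\CC\setminus\RR$. Then $A^\Omega_m-z$ is surjective, and the following are equivalent:
\begin{itemize}
\item[(i)] $\langle A^\Omega_mf,u\rangle=\langle f,A^\Omega_mu\rangle$ for all $f,u\in\dom A^\Omega_m$;
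\item[(ii)] $A^\Omega_m$ is self-adjoint;
\item[(iii)] $A^\Omega_m-z$ is injective, and $R_M(z)\to(A^\Omega_m-z)^{-1}\oplus0$ strongly as $M\to+\infty$.
\end{itemize}
\end{theorem}

\begin{proof}
For fixed $g$ the family $f_M:=R_M(z)g$ is bounded, so it has weak limit points. By Lemma~\ref{lem-limit} the operator $A^\Omega_m-z$ is surjective. This holds for every non-real $z$, hence (i) implies (ii).

Assume (ii). The only possible limit point is $f:=(A^\Omega_m-z)^{-1}\one_\Omega g$, so $f_M\rightharpoonup f$. The convergence is strong because
\[
|\Im z|\,\|f_M\|^2=|\Im\langle g,f_M\rangle|\to|\Im\langle g,f\rangle|=|\Im z|\,\|f\|^2 .
\]

Assume (iii). Given $f\in\dom A^\Omega_m$, take $g:=(A^\Omega_m-z)f$. Then $f_M\to f$ and $A^\Omega_{m,M}f_M=g+zf_M\to A^\Omega_mf$. Hence $\langle A^\Omega_mf,f\rangle$ is a limit of real numbers, and (i) follows by polarization.
\end{proof}

\section{Self-adjointness and admissible sets}\label{sec4}

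\begin{definition}\label{def-adm}
A set $\Omega$ of finite perimeter is \emph{admissible} if $\sigma$ has compact support, satisfies \eqref{growth}, and at least one of the following conditions holds.
\begin{itemize}
\item[(D)] There is $c>0$ with $|B(x,r)\setminus\Omega|\ge cr^n$ for all $x\in\partial^*\Omega$ and $r\le1$.
\item[(R)] The integral operators with kernels $\one_{|x-y|>r}(x_j-y_j)|x-y|^{-n}$, $1\le j\le n$, are bounded in $L^2(\sigma)$ uniformly in $r>0$.
\end{itemize}
\end{definition}

Condition (D) puts no restriction on the thickness of $\Omega$ itself. Conditions \eqref{growth} and (R) hold whenever $\partial^*\Omega$ is contained in a uniformly rectifiable set of dimension $n-1$, for instance in a finite union of Lipschitz graphs \cite{DS}.

For a compactly supported measure, \eqref{growth} implies the standard trace inequality
\begin{equation}\label{trace}
\|\varphi\|_{L^2(\sigma)}\le C\|\varphi\|_{H^{3/4}(\RR^n)},\qquad\varphi\in C_c^\infty(\RR^n).
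\end{equation}
Indeed, up to a bounded exponentially decaying term, the Bessel kernel of order $\frac34$ is at most $C\sum r^{3/4-n}\one_{|x-y|<r}$, with the sum over dyadic $r\le1$. By the Schur test, the term with index $r$ has norm $O(r^{1/4})$ from $L^2(\RR^n)$ to $L^2(\sigma)$.

Fix a radial $\rho\in C_c^\infty(B(0,1))$ with integral one, and put $\rho_r:=r^{-n}\rho(\cdot/r)$.

\begin{lemma}\label{lem-half}
If $\Omega$ is admissible and $f\in\cD(\Omega)$, then $\rho_r*f\rightharpoonup\frac12\gamma f$ weakly in $L^2(\sigma)$ as $r\to0$.
\end{lemma}

\begin{proof}
After multiplication by a cutoff function equal to one near $\supp\sigma$, we may assume that $f$ has compact support. Then $\lambda:=Lf$ is a finite measure, and $f=G*\lambda$ with the fundamental solution $G(y)=\tau\cdot y/(|\mathbb S^{n-1}|\,|y|^n)$ of $L$. Put
\[
\Pi_r(x):=\int\frac{r}{(r+|x-y|)^n}\dd|\lambda|(y).
\]
Split $\lambda$ into its parts inside and outside $B(x,2r)$. The potential of the first part has mean modulus at most $C\Pi_r(x)$ on $B(x,r)$. The potential of the second part has oscillation at most $C\Pi_r(x)$ there. So $f$ differs from a constant by at most $C\Pi_r(x)$ in the mean over $B(x,r)$. Since $f=0$ on $\Omega^\cc$, it follows that
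\begin{equation}\label{osc}
r^{-n}\int_{B(x,r)}|f|\dd y\le C_c\,\Pi_r(x)\quad\text{whenever}\quad|B(x,r)\setminus\Omega|\ge cr^n .
\end{equation}

(a) Boundedness. By \eqref{growth}, the integrals of the kernel $r(r+|x-y|)^{-n}$ with respect to $\sigma$ are uniformly bounded. For $r\le1$ the same is true for the Lebesgue measure on a bounded set. The Schur test shows that $\Pi_r$ is bounded in $L^2(\sigma)$ uniformly in $r\le1$. Under (D), it follows from \eqref{osc} that $\rho_r*f$ is bounded in $L^2(\sigma)$.

Under (R), note that $\rho_r*G$ equals $G$ outside $B(0,r)$ by the mean value property, and is $O(r^{1-n})$ inside. So the contribution of $(\cB\gamma f)\sigma$ to $\rho_r*f$ is a truncated singular integral as in (R), plus $O(\Pi_r)$. The contribution of $L_\Omega f$ is bounded in $H^1_{\mathrm{loc}}$, hence in $L^2(\sigma)$ by \eqref{trace}.

(b) Pointwise convergence. By differentiation of measures, $\sigma$-almost every $x\in\partial^*\Omega$ is a Lebesgue point of $\cB\gamma f$ and satisfies $\int_{B(x,r)}|L_\Omega f|\dd y=o(r^{n-1})$. At such a point $\Pi_r(x)$ stays bounded as $r\to0$, and $\Omega^\cc$ has density $\frac12$. By \eqref{osc} the functions $f^r(y):=f(x+ry)$ are bounded in $L^1_{\mathrm{loc}}$. The measures $Lf^r$ are locally bounded and converge weakly to $Lf^0$, where
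\[
f^0(y):=\one_{y\cdot\nu(x)<0}\,\gamma f(x).
\]
The representation $\zeta f^r=G*L(\zeta f^r)$, $\zeta\in C_c^\infty$, shows that the family $(f^r)$ is precompact in $L^1_{\mathrm{loc}}$. Any limit point differs from $f^0$ by a solution of $Lv=0$ in $\RR^n$ which vanishes on a half-space. Such a solution is harmonic, hence zero. So $f^r\to f^0$, and $(\rho_r*f)(x)\to\frac12\gamma f(x)$. Together with (a) this proves the lemma.
\end{proof}

\begin{corollary}
If $\Omega$ is admissible, then for all $f,u\in\cD(\Omega)$
\begin{align}
\langle L_\Omega f,u\rangle+\langle f,L_\Omega u\rangle&=\langle\cB\gamma f,\gamma u\rangle_{L^2(\sigma)},\label{green1}\\
\langle\beta L_\Omega f,u\rangle-\langle f,\beta L_\Omega u\rangle&=\langle\cB\gamma f,\beta\gamma u\rangle_{L^2(\sigma)}.\label{green2}
\end{align}
\end{corollary}

\begin{proof}
The operator $L$ is formally skew-symmetric and commutes with convolution by the even function $\rho_r$. Therefore
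\begin{multline*}
\langle L_\Omega f,\rho_r*u\rangle+\langle\rho_r*f,L_\Omega u\rangle\\
=\langle\cB\gamma f,\rho_r*u\rangle_{L^2(\sigma)}+\langle\rho_r*f,\cB\gamma u\rangle_{L^2(\sigma)} .
\end{multline*}
Letting $r\to0$ gives \eqref{green1}. Replacing $u$ by $\beta u$ gives \eqref{green2}.
\end{proof}

\begin{theorem}\label{thm-norm}
Let $\Omega\subset\RR^n$ be admissible and $m\in\RR$. Then $A^\Omega_m$ is self-adjoint, and for every $z\in\CC\setminus\RR$
\[
\big\|(A^\Omega_{m,M}-z)^{-1}-(A^\Omega_m-z)^{-1}\oplus0\big\|\xrightarrow{M\to+\infty}0 .
\]
\end{theorem}

\begin{proof}
The matrix $\beta$ exchanges the two eigenspaces of $\cB$, so the right-hand side of \eqref{green2} vanishes on $\dom A^\Omega_m$. By Theorem~\ref{thm-equiv} the operator is self-adjoint, and $R_M:=R_M(z)$ converges strongly to $R:=(A^\Omega_m-z)^{-1}\oplus0$.

Inequality \eqref{trace} holds with the same constant for all translates of $\sigma$, hence for $\pi_M*\sigma$. By \eqref{cuteq} and \eqref{hbound}, the operators $L\chi_MR_M:L^2\to H^{-3/4}$ are uniformly bounded. So $\chi_MR_M:L^2\to H^{1/4}$ are uniformly bounded. By \eqref{layer} we have $\|(1-\chi_M)R_M\|\to0$. It follows that $R:L^2\to H^{1/4}$ is bounded as well.

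It suffices to show that $w_M:=(R_M-R)g_M\to0$ for every weakly convergent sequence $g_M$. By Lemma~\ref{lem-limit} we have $w_M\rightharpoonup0$. By the above bounds and Rellich's theorem, $w_M\to0$ in $L^2_{\mathrm{loc}}$. Up to a null set, the exterior of a large ball $B$ lies either in $\Omega^\cc$ or in $\Omega$. In the first case \eqref{layer} finishes the proof. In the second case $(D_m-z)w_M=0$ outside $\overline B$. For a smooth $\zeta$ equal to $0$ near $\overline B$ and to $1$ near infinity we then get
\[
|\Im z|\,\|\zeta w_M\|\le\|(D_m-z)(\zeta w_M)\|=\big\||\nabla\zeta|\,w_M\big\|\to0.\qedhere
\]
\end{proof}

\section{Failure of the infinite mass limit}\label{sec5}

A domain $U$ is called \emph{$\delta$-Reifenberg flat} if there is $r_0>0$ with the following property. For all $x\in\partial U$ and $r\le r_0$ there is a unit vector $v$ such that a point $y\in B(x,r)$ lies in $U$ if $(y-x)\cdot v<-\delta r$, and outside $U$ if $(y-x)\cdot v>\delta r$. For $\delta<1$ this implies condition (D).

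We carry out the construction in $\RR^d$ with $d\in\{3,4\}$, and reach higher dimensions at the end by rotation. Until then, $\tau_1,\dots,\tau_4$ are any four anticommuting Hermitian matrices with square one, and $L=\sum_{j\le d}\tau_j\partial_j$. Functions on $\RR^3$ are regarded as functions on $\RR^4$ independent of one variable. The matrix
\[
\Gamma:=\tau_1\tau_2\tau_3\tau_4
\]
is Hermitian, has square one and anticommutes with each $\tau_j$. An orthogonal change of coordinates multiplies it by the determinant of the change. By a \emph{pair} we mean two functions $u^\pm\in C_c^\infty(\RR^d)$ with $\Gamma u^\pm=\pm u^\pm$.

We begin with a periodic corrugation of a hyperplane which lowers certain boundary norms of solutions. Points of $\RR^4$ are written as $(x,s)\in\RR^3\times\RR$, and $[\,\cdot\,]$ denotes the mean value of a $2\pi$-periodic function of $x$.

\begin{lemma}\label{lem-cell}
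There is a real trigonometric polynomial $h$ on $\RR^3$ with the following property. For every sufficiently small $t>0$ there are $p\in(1,2)$ and smooth fields $X^\pm:\RR^4\to\RR^4$, periodic in $x$, such that:
\begin{itemize}
\item[(a)] $|X^\pm(x,s)-(0,0,0,1)|\le Cte^{s}$ for $s\le1$;
\item[(b)] the matrices $\Psi^\pm:=(\tau\cdot X^\pm)\tau_4$ satisfy $\sum_{j=1}^4\tau_j(\partial_j\Psi^\pm)\xi=0$ whenever $\Gamma\xi=\pm\xi$;
\item[(c)] the numbers
\[
c_q^\pm:=\Big[\,|X^\pm(x,th(x))|^q\sqrt{1+t^2|\nabla h(x)|^2}\,\Big]
\]
satisfy $c_p^+<1$, $c_p^-<1$ and $c_2^+<1$.
\end{itemize}
If the requirement $c_2^+<1$ is dropped, $h$ and $X^\pm$ can be taken independent of $x_3$.
\end{lemma}

\begin{proof}
\emph{Step 1: the fields.} Let $h$ have mean zero, let $\Lambda:=\sqrt{-\Delta_x}$, and put
\[
F:=\tfrac12h\nabla\Lambda h+\tfrac14(\Lambda h)\nabla h=\tfrac14h\nabla\Lambda h+\tfrac14\nabla(h\Lambda h).
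\]
This field has mean zero. Diagonalizing $\curl$ on each Fourier mode gives an orthogonal decomposition into real trigonometric polynomials of mean zero,
\[
F=\nabla\psi+F_++F_-,\qquad\Div F_\pm=0,\qquad\curl F_\pm=\pm\Lambda F_\pm,\qquad[\psi]=0 .
\]
Fix a sign and define
\[
H:=s+e^{s\Lambda}\big(-\tfrac t2h+t^2\psi\big),\quad w:=2t^2e^{s\Lambda}F_\pm,\quad X^\pm:=(\nabla_xH+w,\ \partial_sH).
\]
Property (a) is clear. The function $H$ is harmonic, $\Div w=0$ and $\partial_sw=\pm\curl w$. For cyclic permutations $(i,j,k)$ of $(1,2,3)$ one has $\tau_4\tau_i=\tau_j\tau_k\Gamma$. Summing over these permutations,
\[
\sum_{l=1}^4\tau_l\partial_l(\tau\cdot X^\pm)=\sum(\curl w)_i(\tau_j\tau_k\pm\tau_4\tau_i)=\sum(\curl w)_i\,\tau_j\tau_k(1\pm\Gamma).
\]
This matrix annihilates $\tau_4\xi$ if $\Gamma\xi=\pm\xi$, which proves (b).

\emph{Step 2: the exponent $2$.} Write $X^\pm=X=(X',X_4)$ and $J:=\sqrt{1+t^2|\nabla h|^2}$. On the graph $s=th(x)$ we have
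\begin{equation}\label{expand}
\begin{aligned}
X'&=-\tfrac t2\nabla h+t^2\big(-\tfrac12h\nabla\Lambda h+\nabla\psi+2F_\pm\big)+O(t^3),\\
X_4&=1-\tfrac t2\Lambda h+t^2\big(\tfrac12h\Delta h+\Lambda\psi\big)+O(t^3).
\end{aligned}
\end{equation}
We use a Rellich identity. The field $T:=(2X_4X',\,X_4^2-|X'|^2)$ tends to $(0,0,0,1)$ as $s\to-\infty$, and its divergence is $-2(\nabla_xH+w)\cdot\partial_sw$. Since $\Div w=0$, the integral of this divergence over $s<0$ has mean value $-4t^4[|F_\pm|^2]$. Its integral from $s=0$ to $s=th$ has mean value
\[
2t^4[h\nabla h\cdot\Lambda F_\pm]+O(t^5)=O(t^5),
\]
because $h\nabla h$ is a gradient. So the mean flux through the graph is
\[
[T\cdot(-t\nabla h,1)]=1-4t^4[|F_\pm|^2]+O(t^5).
\]
On the other hand, completing the square and using \eqref{expand},
\begin{align*}
J|X|^2-T\cdot(-t\nabla h,1)&=(J+1)\Big|X'+\frac{tX_4\nabla h}{J+1}\Big|^2\\
&=2t^4|F_+-F_-|^2+O(t^5).
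\end{align*}
Adding the mean values gives
\begin{equation}\label{c2}
c_2^\pm=1\mp\mathsf a(h)\,t^4+O(t^5),\qquad\mathsf a(h):=2\big[|F_+|^2-|F_-|^2\big].
\end{equation}

\emph{Step 3: exponents close to $2$.} On the graph write $|X|^2=1+Y$. By \eqref{expand},
\begin{gather*}
Y=-t\Lambda h+t^2Y_2+O(t^3),\\
Y_2=\tfrac14(\Lambda h)^2+\tfrac14|\nabla h|^2+h\Delta h+2\Lambda\psi .
\end{gather*}
Integration by parts gives
\[
[\Lambda h\,\Lambda\psi]=[\nabla h\cdot F]=-\tfrac14[|\nabla h|^2\Lambda h]-\tfrac12[h\,\Delta h\,\Lambda h],
\]
hence $[Y_2\Lambda h]=\frac14[(\Lambda h)^3]-\frac14[|\nabla h|^2\Lambda h]$. Put $\mathsf v:=[|\nabla h|^2]=[(\Lambda h)^2]$. From \eqref{c2} we get $[JY]=c_2^\pm-[J]=-\frac12\mathsf vt^2+O(t^4)$. Since $(1+Y)\log(1+Y)=Y+\frac12Y^2-\frac16Y^3+O(Y^4)$, the terms of order $t^2$ cancel in the following mean value:
\begin{gather*}
[J(1+Y)\log(1+Y)]=\mathsf b(h)\,t^3+O(t^4),\\
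\mathsf b(h):=\tfrac14[|\nabla h|^2\Lambda h]-\tfrac1{12}[(\Lambda h)^3].
\end{gather*}
Suppose that $\mathsf b=\mathsf b(h)>0$, and take $p:=2-2t\mathsf b/\mathsf v$. Then
\[
|X|^p=(1+Y)\exp\big(-t\,\mathsf b\,\mathsf v^{-1}\log(1+Y)\big).
\]
Expanding the exponential to second order, we obtain
\begin{equation}\label{cp}
c_p^\pm=1-\Big(\frac{\mathsf b^2}{2\mathsf v}\pm\mathsf a\Big)t^4+O(t^5).
\end{equation}

\emph{Step 4: choice of $h$.} For $h_0:=\cos x_1+\cos x_2+\cos(x_1+x_2)$ one finds $[|\nabla h_0|^2\Lambda h_0]=1$ and $[(\Lambda h_0)^3]=\frac32\sqrt2$. So $\mathsf b(h_0)=(2-\sqrt2)/8>0$. In terms of Fourier coefficients,
\begin{align*}
\mathsf a(h)&=2[F\cdot\Lambda^{-1}\curl F]=\tfrac18\big[h\nabla\Lambda h\cdot\Lambda^{-1}(\nabla h\times\nabla\Lambda h)\big]\\
&=-\frac\rmi8\sum_{\substack{j_1+j_2+j_3+j_4=0\\ j_3+j_4\ne0}}\hat h_{j_1}\hat h_{j_2}\hat h_{j_3}\hat h_{j_4}\frac{|j_2|\,|j_4|}{|j_3+j_4|}\det(j_2,j_3,j_4).
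\end{align*}
The frequencies of $h_0$ are coplanar, so $\mathsf a(h_0)=0$. By \eqref{cp}, the choice $h=h_0$ proves the last assertion of the lemma.

Now let
\begin{gather*}
k_1=(1,0,0),\quad k_2=(0,1,0),\quad k_3=(1,0,1),\quad k_4=-k_1-k_2-k_3,\\
h_1:=\sin(k_1\cdot x)+\cos(k_2\cdot x)+\cos(k_3\cdot x)+\cos(k_4\cdot x).
\end{gather*}
Four frequencies of $h_1$ with sum zero either cancel in pairs, and then the determinant vanishes, or form a permutation of $\pm(k_1,k_2,k_3,k_4)$. The determinant is alternating under these permutations, and $\det(k_1,k_2,k_3)=1$. With the sum taken over cyclic permutations of the indices $1,2,3$, we obtain
\begin{align*}
\mathsf a(h_1)&=\frac1{32}\sum\frac{(|k_1|-|k_2|)(|k_3|-|k_4|)}{|k_1+k_2|}\\
&=\frac{(\sqrt2-1)(\sqrt6-1)}{32}\Big(\frac1{\sqrt3}-\frac1{\sqrt5}\Big)\ne0 .
\end{align*}
Thus $\lambda\mapsto\mathsf a(h_0+\lambda h_1)$ is a non-zero polynomial vanishing at $0$. For $h=h_0+\lambda h_1$ with small $\lambda\ne0$ we therefore have $\mathsf b>0$ and $0<|\mathsf a|<\mathsf b^2/(2\mathsf v)$. Replacing $h(x)$ by $h(-x)$ changes the sign of $\mathsf a$ and preserves $\mathsf b$ and $\mathsf v$, so we may assume $\mathsf a>0$. Then (c) follows from \eqref{c2} and \eqref{cp}.
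\end{proof}

Note that $\Psi^\pm$ commutes with $\Gamma$ and that $|\Psi^\pm\xi|=|X^\pm|\,|\xi|$. From now on we use the lemma in its full form if $d=4$, and in the form independent of $x_3$ if $d=3$. Put $C_0:=1+\|\nabla h\|_\infty$. We always take $t$ so small that $C_0t<\frac12$, $t\|h\|_\infty<\frac12$, and $\|\Psi^\pm-1\|\le1$ for $s\le1$. In particular $c_0^\pm<\frac32$.

\begin{lemma}\label{lem-step}
Let $U\subset\RR^d$ be a bounded smooth domain, $u^\pm$ a pair, and $\kappa>0$. There is $r_*>0$ such that for every ball $B$ of radius $r\le r_*$ centered on $\partial U$ there are a diffeomorphism $\Theta$ of $\RR^d$ and a pair $\tilde u^\pm$ with the following properties. Outside a compact subset of $B$ one has $\Theta=\mathrm{id}$ and $\tilde u^\pm=u^\pm$. Everywhere $\|D\Theta-1\|\le C_0t$ and $|\tilde u^\pm|\le2|u^\pm|$. For $\tilde U:=\Theta(U)$,
\begin{gather}
\|L\tilde u^\pm-Lu^\pm\|^2_{L^2(\tilde U)}\le|B|,\label{step1}\\
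\int_{\partial\tilde U\cap B}|\tilde u^\pm|^q\dd S\le\int_{\partial U\cap B}\big(c_q^\pm|u^\pm|^q+\kappa\big)\dd S,\qquad q\in\{0,p,2\},\label{step2}
\end{gather}
where $|\cdot|^0:=1$. The same statement holds with $c_q^\mp$ in place of $c_q^\pm$.
\end{lemma}

\begin{proof}
Choose positively oriented Cartesian coordinates $(x,s)$ with origin at the center of $B$, in which $U$ is locally $\{s<\varphi(x)\}$ with $\varphi(0)=0$ and $\nabla\varphi(0)=0$. If $d=3$, let $x_3$ be the additional variable on which nothing depends. Let $b>0$ be small. Take cutoff functions with values in $[0,1]$ as follows:
\begin{itemize}
\item $\zeta_1\in C_c^\infty(B)$, with $\zeta_1=1$ on $(1-b)B$ and $|\nabla\zeta_1|\le2/(br)$;
\item $\zeta_2\in C_c^\infty((1-2b)B)$, with $\zeta_2=1$ on $(1-3b)B$;
\item $\zeta_3\in C^\infty(\RR)$, with $\zeta_3=1$ on $(-\infty,\frac12]$ and $\zeta_3=0$ on $[1,\infty)$.
\end{itemize}
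For $\eta>0$ put
\begin{align*}
\Theta(x,s)&:=\Big(x,\ s+\zeta_1(x,s)\big(\eta t\,h(x/\eta)-\varphi(x)\big)\Big),\\
\tilde u^\pm&:=u^\pm+\zeta_2\,\zeta_3(s/\eta)\big(\Psi^\pm(x/\eta,s/\eta)-1\big)u^\pm .
\end{align*}
If $r/b$ and $\eta/(br)$ are small, then $\|D\Theta-1\|\le C_0t$, and $\tilde U$ agrees with $\{s<\eta th(x/\eta)\}$ in $(1-2b)B$.

Apply $L$ to $\tilde u^\pm-u^\pm$ in $\tilde U$. There $\zeta_3(s/\eta)=1$ on the support of $\zeta_2$. The term in which $\Psi^\pm$ is differentiated vanishes by Lemma~\ref{lem-cell}(b). For fixed $b$ and $r$, the remaining terms are $O(e^{-|s|/\eta})$ by Lemma~\ref{lem-cell}(a). So \eqref{step1} holds for small $\eta$.

The part of $\partial\tilde U\cap B$ outside $(1-3b)B$ has area at most $Cbr^{d-1}$. By periodic averaging, the integral of $|\tilde u^\pm|^q$ over the other part converges, as $\eta\to0$, to $c_q^\pm$ times the integral of $|u^\pm|^q$ over $\{s=0\}\cap(1-3b)B$. The last integral exceeds $\int_{\partial U\cap B}|u^\pm|^q\dd S$ by at most $Cr^d$. These constants do not depend on the center of $B$. Choosing first $b$, then $r_*$, and then $\eta$ gives \eqref{step2}.

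In negatively oriented coordinates $\Gamma$ changes sign. The same argument, with $\Psi^\mp$ applied to $u^\pm$, then gives the last assertion.
\end{proof}

We now iterate this step, but only where the pair is not yet small. The exponent $p$ will keep the total area finite. The exponent $2$ will make the boundary values of $u^+$ and of $u^-$ small in turn. Let $y^0\in\RR^d$ and
\[
U_0:=B(y^0,1),\qquad N_0:=\{y:\tfrac12<|y-y^0|<2\}.
\]

\begin{lemma}\label{lem-iter}
Let $\delta,\eps>0$, let $\omega$ be as in \eqref{gauge}, and let $u_0^\pm$ be a pair. There are smooth domains $U_k\subset B(y^0,2)$ with boundaries $S_k$, pairs $u_k^\pm$, open sets $N_k$ with $\overline{N_{k+1}}\subset N_k$, and a domain $U$, such that for all $k\ge0$:
\begin{itemize}
\item[(a)] $U$ is $\delta$-Reifenberg flat, satisfies \eqref{gauge} with $n=d$, and agrees with $U_k$ outside $N_{k+1}$; the compact set $Z:=\bigcap_kN_k$ has $\cH^{d-1}(Z)=0$;
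\item[(b)] $\|\one_{U_k}u_k^\pm-\one_{U_0}u_0^\pm\|+\|\one_{U_k}Lu_k^\pm-\one_{U_0}Lu_0^\pm\|\le\eps$;
\item[(c)] $\|u_k^\pm\|_{L^2(S_k\setminus N_k)}\le\eps$, and $\int_{S_k\cap N_k}(1+|u_k^\pm|)\dd S\to0$ as $k\to\infty$;
\item[(d)] if $d=4$, then for each sign $\|u_k^\pm\|_{L^2(S_k)}\le2\eps$ for infinitely many $k$.
\end{itemize}
The construction is inductive, and the volume $|N_{k+1}|$ can be made as small as desired once $U_k$ is known.
\end{lemma}

\begin{proof}
\emph{Step 1: construction.} We fix $t$, small in terms of $\delta$ as specified in Step~3. Choose $\theta<1$ larger than $c_p^\pm$, and also larger than $c_2^+$ if $d=4$. Write $w_k:=|u_k^+|^p+|u_k^-|^p$ and $P_0:=\int_{S_0}w_0\dd S$. Fix $\lambda>0$ with
\[
\lambda^{2-p}P_0/(1-\theta)\le\eps^2/2 .
\]

Suppose that $U_k$, $u_k^\pm$ and $N_k$ are given. Choose $r_k\le4^{-k}$, smaller than its predecessor, such that $\omega\ge4^k$ on $(0,r_k]$ and $U_k$ is the subgraph of a $t$-Lipschitz function in every ball of radius $5r_k$ meeting $S_k$. Let $\kappa_k>0$ be small, and consider the open set
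\[
O_k:=\{y\in N_k:\ w_k(y)>\lambda^p\}.
\]
By Vitali's theorem there are finitely many open balls centered on $S_k$, with disjoint closures contained in $O_k$, which cover $S_k\cap O_k$ up to a set of area at most $\kappa_k$. Their radii can be taken as small as we wish, in particular smaller than $tr_k$. We call them the balls of generation $k+1$ and let $N_{k+1}$ be their union.

In each of these balls we apply Lemma~\ref{lem-step} with $\kappa=\kappa_k$, using the same one of its two versions for the whole generation. This gives a diffeomorphism $\Theta_{k+1}$, the domain $U_{k+1}:=\Theta_{k+1}(U_k)$ and the pair $u_{k+1}^\pm$.

The volume of $N_{k+1}$ tends to zero with the maximal radius. By \eqref{step1}, the functions $\one_{U_k}u_k^\pm$ and $\one_{U_k}Lu_k^\pm$ change in $L^2$ by $O(|N_{k+1}|^{1/2})$, with a constant depending only on $u_k^\pm$. So (b) holds if the radii are small enough at each step.

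\emph{Step 2: boundary integrals.} In a ball $B$ of generation $k+1$ we have $w_k>\lambda^p$. For small $\kappa_k$, inequality \eqref{step2} therefore gives
\begin{equation}\label{decay}
\begin{gathered}
\int_{S_{k+1}\cap B}w_{k+1}\dd S\le\theta\int_{S_k\cap B}w_k\dd S,\\
\cH^{d-1}(S_{k+1}\cap B)\le2\cH^{d-1}(S_k\cap B)\le2\lambda^{-p}\int_{S_k\cap B}w_k\dd S .
\end{gathered}
\end{equation}
It follows that $\int_{S_k\cap N_k}w_k\dd S\le\theta^kP_0$ and $\cH^{d-1}(S_k\cap N_k)=O(\theta^k)$. As $p>1$, this proves the second part of (c). It also shows that the sum of the $(d-1)$-th powers of the radii in generation $k$ is $O(\theta^k)$. Hence $\cH^{d-1}(Z)=0$.

On $S_k\cap N_k\setminus N_{k+1}$ neither the surface nor the pair changes any more. Apart from a subset of area at most $\kappa_k$, we have $|u_k^\pm|\le\lambda$ there. Thus
\[
\int_{S_k\cap N_k\setminus N_{k+1}}|u_k^\pm|^2\dd S\le\lambda^{2-p}\theta^kP_0+\kappa_k\|u_k^\pm\|_\infty^2 .
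\]
Summing over the generations gives the first part of (c) if the $\kappa_k$ are small.

Let $d=4$ and $m_k^\pm:=\int_{S_k\cap N_k}|u_k^\pm|^2\dd S$. We require $\kappa_k\cH^{3}(S_k)\le2^{-k}$. The first version of Lemma~\ref{lem-step} gives $m_{k+1}^+\le\theta m_k^++2^{-k}$, and the second gives the same inequality for $m^-$. We use the first version until $m_k^+\le\eps^2$, which takes finitely many steps. Then we use the second until $m_k^-\le\eps^2$, and we continue alternately, with at least one step in each turn. This gives (d).

\emph{Step 3: the limit domain.} Put $T_k:=\Theta_k\circ\dots\circ\Theta_1$. For $j>k$ the map $T_j\circ T_k^{-1}$ preserves each ball of generation $k+1$ and fixes all other points. So it moves points by at most $2tr_k$. As $T_k^{-1}$ is $2^k$-Lipschitz and $r_k\le4^{-k}$, both $T_k$ and $T_k^{-1}$ converge uniformly. The limit $T$ of $T_k$ is therefore a homeomorphism of $\RR^d$, and we put $U:=T(U_0)$. This domain agrees with $U_k$ outside $N_{k+1}$.

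A point of $\partial U\cap N_j\setminus N_{j+1}$ lies on $S_j$. Summing \eqref{decay} over all later generations, and using $\cH^{d-1}(Z)=0$, we get for each ball $B$ of generation $k+1$
\begin{equation}\label{area}
\cH^{d-1}(\partial U\cap B)\le\frac2{\lambda^p(1-\theta)}\int_{S_k\cap B}w_k\dd S .
\end{equation}
In particular $\partial U$ has finite area.

Let $y\in\partial U$ and $r_{k+1}<r\le r_k$. Since $\|D\Theta_{k+1}-1\|\le C_0t$, the domain $U_{k+1}$ is the subgraph of a $Ct$-Lipschitz function in $B(y,3r)$, with $C$ depending only on $h$. The domain $U$ is its image under a homeomorphism which moves points by at most $2tr_{k+1}\le2tr$. So $U$ is $\delta$-Reifenberg flat if $t$ was chosen small enough.

The part of $\partial U\cap B(y,r)$ outside $N_{k+2}$ lies on $S_{k+1}$. The rest is covered by balls of generation $k+2$ contained in $B(y,2r)$. By \eqref{area} and $\|w_{k+1}\|_\infty\le4^{k+1}\|w_0\|_\infty$,
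\[
\cH^{d-1}\big(\partial U\cap B(y,r)\big)\le C4^k\,\cH^{d-1}\big(S_{k+1}\cap B(y,2r)\big)\le C\omega(r)r^{d-1},
\]
with $C$ independent of $k$. For $r_0<r\le1$ the bound follows from the finiteness of the area. This completes the proof of (a).
\end{proof}

\begin{theorem}\label{thm-fail}
Let $n\ge3$ and $\delta>0$, and let $\omega:(0,1]\to[1,\infty)$ satisfy $\omega(r)\to\infty$ as $r\to0$. There is a bounded $\delta$-Reifenberg flat domain $\Omega\subset\RR^n$ whose boundary satisfies \eqref{gauge} and is $C^\infty$-smooth outside a closed $\cH^{n-1}$-null set, such that:
\begin{itemize}
\item[(i)] the operator $A^\Omega_m$ is not symmetric for any $m\in\RR$;
\item[(ii)] if $n\ge4$, then $(A^\Omega_{0,M}-\rmi)^{-1}$ has no weak limit as $M\to+\infty$, and $(A^\Omega_{m,M}-z)^{-1}$ has no strong limit for any $m\in\RR$ and $z\in\CC\setminus\RR$.
\end{itemize}
\end{theorem}

\begin{proof}
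We apply Lemma~\ref{lem-iter} with a small $\eps$. In the estimates of the form $C\eps$ below, $C$ does not depend on $\eps$ or $k$.

(a) \emph{The case $n=4$.} Let $\xi\ne0$ satisfy $\Gamma\xi=\xi$. Choose the initial pair so that
\begin{equation}\label{init}
u_0^+(y)=\xi,\qquad u_0^-(y)=\big(\tau\cdot(y-y^0)\big)\xi\qquad\text{in }B(y^0,2).
\end{equation}
Put $\Omega_k:=U_k$ and $\Omega:=U$. Then $u_0^-=\cB u_0^+$ on $\partial\Omega_0$.

Let $R^k:=(A_0^{\Omega_k}-\rmi)^{-1}\oplus0$. Once $\Omega_k$ is constructed, Theorem~\ref{thm-norm} provides $M_k\ge k$ with
\[
\|(A^{\Omega_k}_{0,M_k}-\rmi)^{-1}-R^k\|\le2^{-k}.
\]
The resolvent $(A^{\Omega_k}_{0,M_k}-\rmi)^{-1}$ maps $L^2$ boundedly into $H^1$. By the Sobolev and H\"older inequalities we can take $|N_{k+1}|$ so small that
\[
M_k\big\|\one_{N_{k+1}}(A^{\Omega_k}_{0,M_k}-\rmi)^{-1}\big\|\le2^{-k}.
\]
Since $\Omega$ and $\Omega_k$ agree outside $N_{k+1}$, the resolvent identity gives
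\[
\|(A^\Omega_{0,M_k}-\rmi)^{-1}-R^k\|\le2^{1-k}.
\]
Suppose that $(A^\Omega_{0,M}-\rmi)^{-1}$ converges weakly to some operator $R$. Then $R^k\to R$ and $(R^k)^*\to R^*$ weakly.

If $f=R^kg$ or $f=(R^k)^*g$, then \eqref{green1} gives
\[
\|\gamma f\|^2_{L^2(\partial\Omega_k)}=2\Re\langle L_{\Omega_k}f,f\rangle\le2\|g\|^2 .
\]
We insert $f$ and a smooth function $u$ into \eqref{green2} and take the supremum over $\|g\|\le1$. This yields
\begin{align*}
\|R^k\one_{\Omega_k}(D_0-\rmi)u-\one_{\Omega_k}u\|&\le\sqrt2\,\|u\|_{L^2(\partial\Omega_k)},\\
\|(R^k)^*\one_{\Omega_k}(D_0+\rmi)u-\one_{\Omega_k}u\|&\le\sqrt2\,\|u\|_{L^2(\partial\Omega_k)}.
\end{align*}
Apply the first inequality to $u_k^+$ and the second to $\beta u_k^-$, each along the corresponding subsequence from Lemma~\ref{lem-iter}(d). With
\[
g^+:=\one_{\Omega_0}(D_0-\rmi)u_0^+,\qquad g^-:=\one_{\Omega_0}(D_0+\rmi)\beta u_0^-,
\]
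Lemma~\ref{lem-iter}(b) and the weak convergence give
\[
\|Rg^+-\one_{\Omega_0}u_0^+\|\le C\eps,\qquad\|R^*g^--\one_{\Omega_0}\beta u_0^-\|\le C\eps .
\]
Now $\langle Rg^+,g^-\rangle=\langle g^+,R^*g^-\rangle$. Using \eqref{green2} in $\Omega_0$ we conclude that
\begin{align*}
C\eps\ge\big|\langle g^+,\beta u_0^-\rangle-\langle u_0^+,g^-\rangle\big|
&=\big|\langle\cB u_0^+,u_0^-\rangle_{L^2(\partial\Omega_0)}\big|\\
&=\|u_0^+\|^2_{L^2(\partial\Omega_0)} .
\end{align*}
This is false for small $\eps$. Hence there is no weak limit.

Suppose that $(A^\Omega_{m,M}-z)^{-1}$ converges strongly for some $(m,z)$. By the Neumann series, the same holds for all $(m',z')$ with $|m'-m|+|z'-z|<|\Im z|$. In finitely many steps we reach $(0,\rmi)$ or $(0,-\rmi)$. After taking adjoints if necessary, this contradicts what we just proved. So (ii) holds, and (i) follows from Theorem~\ref{thm-equiv}.

(b) \emph{The case $n\ge5$.} Write $x=(x',x'')\in\RR^3\times\RR^{n-3}$, and put
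\[
\varpi(x):=(x',|x''|),\qquad\tau_*(x):=\sum_{j\ge4}\frac{x_j}{|x''|}\tau_j .
\]
On $\CC^N\oplus\CC^N$ define anticommuting Hermitian matrices with square one by
\[
\tilde\tau_j(a,b):=(\tau_ja,-\tau_jb)\ \text{ for }j\le3,\qquad\tilde\tau_4(a,b):=(b,a),
\]
and let $\tilde L:=\tilde\tau\cdot\nabla$. We apply Lemma~\ref{lem-iter} with these matrices, with $d=4$, $y^0=(0,0,0,3)$, flatness constant $\delta/2$ and the initial pair \eqref{init}. Put $\Omega_k:=\varpi^{-1}(U_k)$ and $\Omega:=\varpi^{-1}(U)$. The set $\varpi^{-1}(B(y^0,2))$ is identified with $B(y^0,2)\times\mathbb S^{n-4}$ by a smooth bi-Lipschitz map, and $\varpi$ is a Riemannian submersion on it. So $\Omega$ has the stated geometric properties.

For $u=(a,b)$ on $\RR^4$ put $\hat u:=a\circ\varpi+\tau_*\,(b\circ\varpi)$. Then $\tau_j\hat u=\widehat{\tilde\tau_ju}$ for $j\le3$, $\tau_*\hat u=\widehat{\tilde\tau_4u}$, and
\[
L\hat u=\widehat{\tilde Lu}+\frac{n-4}{|x''|}\,b\circ\varpi .
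\]
Since $1\le|x''|\le5$ on all our domains, the functions $\hat u_k^\pm$ satisfy (b) and (d) of Lemma~\ref{lem-iter} on $\Omega_k$, with $C\eps$ in place of $\eps$. On $\partial\Omega_0$ we have $\hat u_0^-=\cB\hat u_0^+$. The function $\hat u_0^+$ is not zero there, because the mean of $|a+\tau_*b|^2$ over a fiber of $\varpi$ is $|a|^2+|b|^2$. The argument of (a) now applies with $\hat u_k^\pm$ and $\varpi^{-1}(N_k)$ in place of $u_k^\pm$ and $N_k$.

(c) \emph{The case $n=3$.} It suffices to show that $\rmi$ is an eigenvalue of $A^\Omega_0$. Take $d=3$ and $\tau_4:=\beta$. Let $\xi\ne0$ satisfy $\alpha_1\xi=-\xi$, and let $u_0\in C_c^\infty$ equal $e^{y_1}\xi$ in $B(y^0,2)$. Then $(D_0-\rmi)u_0=0$ in this ball. Apply Lemma~\ref{lem-iter} to $u_0^\pm:=\frac12(1\pm\Gamma)u_0$, and put $\Omega:=U$ and $u_k:=u_k^++u_k^-$.

Let $\cP_\pm:=\frac12(1\pm\cB)$. For $k\ge1$ let $\zeta_k:S_k\to[0,1]$ be smooth, equal to $0$ in $N_k$ and to $1$ outside $N_{k-1}$. The functions
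\[
g_k:=\one_{U_k}(D_0-\rmi)u_k,\qquad\psi_k:=\zeta_k\cP_-u_k|_{S_k}
\]
have $L^2$ norms at most $C\eps$. By extending $\psi_k$ smoothly and correcting with the resolvent of $A_0^{U_k}$, we find $f_k\in\cD(U_k)$ with $(D_0-\rmi)f_k=g_k$ in $U_k$ and $\cP_-\gamma f_k=\psi_k$. Formulas \eqref{green1} and \eqref{green2} with $f=u=f_k$ give
\begin{align*}
\|\cP_+\gamma f_k\|_{L^2(S_k)}^2&\le\|\psi_k\|_{L^2(S_k)}^2+2\big(\|g_k\|+\|f_k\|\big)\|f_k\|,\\
\|f_k\|^2&\le\|g_k\|\,\|f_k\|+\|\cP_+\gamma f_k\|_{L^2(S_k)}\|\psi_k\|_{L^2(S_k)} .
\end{align*}
Hence $\|f_k\|+\|\gamma f_k\|_{L^2(S_k)}\le C\eps$.

The function $v_k:=\one_{U_k}u_k-f_k$ satisfies $\|v_k-\one_{U_0}u_0\|\le C\eps$ and
\[
Lv_k=\rmi\beta v_k-(\cB\gamma v_k)\,\cH^2|_{S_k}\quad\text{in }\RR^3 .
\]
By Lemma~\ref{lem-iter}(c), the norm of $\gamma v_k$ in $L^1(S_k\cap N_k)$ tends to zero. Near the remaining part $S_k\setminus N_k$ the domains $U_k$ and $\Omega$ coincide, and there $\gamma v_k$ is bounded in $L^2(\sigma)$. Moreover $\cP_-\gamma v_k=0$ outside $N_{k-1}$. Since $\sigma(Z)=0$, passing to weak limits along a subsequence gives $v\in\dom A_0^\Omega$ with $A_0^\Omega v=\rmi v$ and $\|v-\one_{U_0}u_0\|\le C\eps$. For small $\eps$ this function is not zero.
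\end{proof}

\section{Generalizations and concluding remarks}\label{sec6}

The congruence transform of Duran and Pankrashkin \cite{DP} carries Theorem~\ref{thm-norm} over to the generalized MIT bag conditions. For $\vartheta\in\RR$ let $S:=\exp(\vartheta\beta/2)$, so that $SD_0S=D_0$, and put
\[
B:=SA_0^\Omega S+m\beta,\qquad B_M:=SA^\Omega_{0,M}S+m\one_\Omega\beta .
\]
Thus $B$ acts as $D_m$ with the boundary condition $\gamma f=e^{-\vartheta\beta}\cB\gamma f$, and $B_M$ has the potential $M(\beta\cosh\vartheta+\sinh\vartheta)$ on $\Omega^\cc$.

\begin{corollary}
If $\Omega$ is admissible, then $B$ is self-adjoint, and $(B_M-z)^{-1}\to(B-z)^{-1}\oplus0$ in norm for every $z\in\CC\setminus\RR$.
\end{corollary}

\begin{proof}
The matrix $S$ is Hermitian and invertible, so $B$ and $B_M$ are self-adjoint. Let $R_M$ and $R$ be as in the proof of Theorem~\ref{thm-norm}, for zero interior mass. Put
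\begin{gather*}
T_M:=S(B_M-z)^{-1}S,\qquad T:=S\big((B-z)^{-1}\oplus0\big)S,\\
K:=(z-m\one_\Omega\beta)S^{-2}-z .
\end{gather*}
Then $T_M=(1+T_MK)R_M$ and $T=R(1+KT)$. Hence
\[
T_M-T=(1+T_MK)(R_M-R)(1+KT),
\]
and this tends to zero in norm because $T_M$ is uniformly bounded.
\end{proof}

\begin{remark}
The paper \cite{BKMP} closes by asking how the infinite mass limit fits into an abstract theory of large coupling limits of $A+MB$ without sign conditions, as initiated in \cite{koke}. Theorem~\ref{thm-fail} restricts the possible answers. In our example $A=D_0$ and $B=\beta\one_{\Omega^\cc}$ obey the same algebraic relations as for a ball, and the projection onto $\ker B$ is $A$-compact, yet the resolvents have no weak limit. So these properties alone cannot imply convergence.
\end{remark}

\begin{remark}
For $n=3$, Theorem~\ref{thm-fail} shows that \eqref{mit}, imposed almost everywhere on square integrable traces, no longer determines a self-adjoint operator, so that \eqref{conv} fails. It does not assert that the resolvents diverge. The coefficient $\mathsf a(h)$ responsible for the divergence vanishes when there are fewer than three tangential variables. For $n=2$ we make no claim about the optimality of \eqref{growth}.
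\end{remark}

\end{document}
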